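# A short proof of Voiculescu's formula for the hybrid quasicentral modulus, with the exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau$ be a commuting $n$-tuple of hermitian operators, and consider the ideals $(\mathcal C_{p_1}^-,\dots,\mathcal C_{p_n}^-)$ with $\sum 1/p_j=1$. Voiculescu proved that the $n$-th power of the quasicentral modulus of $\tau$ is a constant $0<\gamma<\infty$ times the integral of the absolutely continuous multiplicity function. We give a short, self-contained proof that uses no singular integrals and treats all multiplicity functions at once. Plancherel's theorem supplies two contractions that exchange commutators and partial derivatives, and these reduce the theorem to an elementary inequality for functions. In a separate section we show that $\gamma=\frac1{n!\,\pi^n}\prod_j p_j\Gamma(2-1/p_j)$.

## 1. Introduction

Fix $n\ge2$ and $1<p_1,\dots,p_n<\infty$. Put $a_j=1/p_j$, and assume that
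$$a_1+\dots+a_n=1 .$$
For a compact operator $B$ with singular values $s_1\ge s_2\ge\cdots$, the norm of the Lorentz ideal $\mathcal C_p^-$ is
$$|B|_p^-=\sum_{l\ge1}s_l\,l^{1/p-1}.$$

Let $\tau=(T_1,\dots,T_n)$ be commuting bounded hermitian operators on a separable Hilbert space $\mathcal H$. Let $\mathcal R_1^+$ be the set of finite rank positive contractions, directed by the operator order. Put
$$\Delta(A)=\max_j\,|[T_j,A]|^-_{p_j}.$$
The *hybrid modulus of quasicentral approximation*, denoted $k_\varphi(\tau)$ in [V2], is
$$k(\tau)=\liminf_{A\in\mathcal R_1^+}\Delta(A)=\sup_P\ \inf\{\Delta(A):A\in\mathcal R_1^+,\ A\ge P\},$$
where $P$ runs over the finite rank orthogonal projections. Let $m$ be the multiplicity function of the Lebesgue absolutely continuous part of $\tau$.

**Theorem A** (Voiculescu [V2, Theorem 10.1]). *There is a constant $0<\gamma<\infty$, depending only on $p_1,\dots,p_n$, such that for every such $\tau$*
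$$k(\tau)^n=\gamma\int_{\mathbb R^n}m(x)\,dx .$$
*Both sides may be infinite.*

### Previous work

The case $p_1=\dots=p_n=n$ is due to Voiculescu [V1, Theorem 4.5]. The only proof of the general case that I know is the one in [V2]. It has three parts.

1. Partitions into boxes show that $k$ is finite for cyclic tuples and zero for singular ones.
2. Positivity of $k$ for a cube comes from an inequality for traces of sums of commutators. It is applied to the integral operators with kernels
$$\frac{\operatorname{sign}(x_j-y_j)\,|x_j-y_j|^{p_j-1}}{\sum_l|x_l-y_l|^{p_l}}.$$
Estimating their singular values is the main work [V2, §§8–9]. It uses a criterion for absolute convergence of Fourier series, Wiener's lemma, a decomposition in scale and position, and a lemma of David and Voiculescu [DV].
3. Cutting and translating pieces of the spectrum, as in [V1], extends the formula from cubes to open sets, then to Borel sets, then to arbitrary multiplicity.

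Later formulas for fractal spectra, with a single ideal, are in [V4, IZ, G]. The survey [V3] records the constant $1/\pi$ for one operator and the trace class. I have not found the value of $\gamma$ in the literature for any $n\ge2$.

### What is new

Sections 2–4 give a complete proof of Theorem A without parts 2 and 3. Boxes are used only to discard the singular spectrum. We prove directly that
$$k(\tau)=\frac{\kappa}{2\pi}\Big(\int m\Big)^{1/n},\tag{1}$$
where $\kappa$ is the best constant in a scalar Sobolev inequality. Its positivity follows from the fundamental theorem of calculus. The outside inputs are the spectral multiplicity theorem, Plancherel's theorem, Mazur's lemma, and textbook facts on rearrangements and singular values. No result on quasicentral moduli is assumed.

Formula (1) also makes the constant computable. Section 5, which is not needed for Theorem A, proves the following.

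**Theorem B.** *The constant in Theorem A is*
$$\gamma=\frac1{n!\,\pi^n}\prod_{j=1}^n p_j\,\Gamma\Big(2-\frac1{p_j}\Big).$$
*For example, $\gamma=1/(2\pi)$ when $n=p_1=p_2=2$.*

### Sources of the ideas

The two contractions are the covariant and contravariant symbol maps of Berezin [Be] and Lieb [L]. Voiculescu observed that, for the regular representation of a discrete group, taking diagonals identifies the quasicentral modulus with a capacity on the Cayley graph [V5, §5]. Our argument is a continuous counterpart of this observation.

Lemmas 1 and 2 are standard in the subject (compare [V1], [V2] and [V4, Lemma 3.2]). The convexity argument in Lemma 1 is the usual one for quasicentral approximate units [A]. Lemma 3 is an endpoint Sobolev–Lorentz inequality of a known kind (see [T, P]). All three lemmas are proved below.

## 2. Preliminaries

### Lorentz norms

Let $X$ be either a function in $L^1\cap L^\infty(\mathbb R^n)$ or a trace class operator. For operators, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_\infty$ is the operator norm. For a function, let $\mu_X$ be the decreasing rearrangement of $|X|$. For an operator, let $\mu_X(t)=s_l(X)$ on $[l-1,l)$. Recall that
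$$K_X(t):=\int_0^t\mu_X(s)\,ds=\min_{X=Y+Z}\big(\|Y\|_1+t\|Z\|_\infty\big).\tag{2}$$
Indeed, $K_X(t)$ is subadditive in $X$ (for operators this is Ky Fan's inequality) and is at most $\min(\|X\|_1,t\|X\|_\infty)$. Equality in (2) holds when $Z$ is obtained by truncating the modulus of $X$ at height $\mu_X(t)$. See [BS, GK] for these facts.

For $1<p<\infty$ and $a=1/p$, put
$$\|X\|_{p,1}:=\int_0^\infty\mu_X(t)\,t^{a-1}dt=(1-a)\int_0^\infty K_X(t)\,t^{a-2}dt.\tag{3}$$
The second equality is Tonelli's theorem. From (2) and (3) we get:

$(*)$ *A linear map between these spaces that is contractive for both $\|\cdot\|_1$ and $\|\cdot\|_\infty$ is contractive for $\|\cdot\|_{p,1}$.*

For operators we also have
$$|B|_p^-\le\|B\|_{p,1}\le|B|_p^-+p\|B\|_\infty.\tag{4}$$
To see this, consider the nonnegative numbers $\int_{l-1}^l t^{a-1}dt-l^{a-1}$. The first is $p-1$, and the others are at most $(l-1)^{a-1}-l^{a-1}$. So their sum is at most $p$.

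### Approximate units

Note that $\Delta$ is a seminorm and that $\Delta(A)\le2\|A\|_1\max_j\|T_j\|_\infty$.

**Lemma 1.**

(a) *If the $A_r$ are trace class, $0\le A_r\le I$, and $A_r\to I$ weakly, then $k(\tau)\le\liminf_r\Delta(A_r)$.*

(b) *If $k(\tau)<c<\infty$, there are $A_r\in\mathcal R_1^+$ such that $A_r\to I$ strongly, $\Delta(A_r)\le c$, and $\|[T_j,A_r]\|_\infty\to0$ for every $j$.*

*Proof.* (a) The convergence is strong, since $(I-A_r)^2\le I-A_r$. By discarding eigenvalues of total sum at most $1/r$, we may assume that $A_r$ has finite rank. Given a finite rank projection $P$, put $A_r'=P+(I-P)A_r(I-P)$. Then $P\le A_r'\in\mathcal R_1^+$, and
$$A_r'-A_r=P(I-A_r)+(I-P)(I-A_r)P\to0$$
in trace norm. So $\Delta(A_r')-\Delta(A_r)\to0$, which proves (a).

(b) Choose finite rank projections $P_r\uparrow I$ and $B_r\in\mathcal R_1^+$ with $B_r\ge P_r$ and $\Delta(B_r)\le c$. The commutators $[T_j,B_r]$ are uniformly bounded and tend strongly to $0$. The dual of the space $\mathcal K$ of compact operators is the trace class, so $([T_j,B_r])_j\to0$ weakly in the Banach space $\mathcal K^n$. By Mazur's lemma, some finite convex combination $A_r$ of $B_r,B_{r+1},\dots$ has $\max_j\|[T_j,A_r]\|_\infty\le1/r$. It still satisfies $A_r\ge P_r$ and $\Delta(A_r)\le c$. ∎

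Let $\mathcal H_s$ be the Lebesgue singular subspace of $\tau$, and let $P_s$ be the projection onto it.

**Lemma 2.** *There are finite rank projections $E_r\le P_s$ with $E_r\to P_s$ strongly and $\Delta(E_r)\to0$.*

*Proof.* By inner regularity, $\mathcal H_s$ has a dense sequence $\psi_1,\psi_2,\dots$ of vectors whose spectral measures are carried by compact Lebesgue null sets. Fix $r$ and a compact null set $C$ that serves for $\psi_1,\dots,\psi_r$.

Tile $\mathbb R^n$ by half-open boxes $R$ with sides $\varepsilon^{a_1},\dots,\varepsilon^{a_n}$, and hence volume $\varepsilon$. Let $\nu(\varepsilon)$ be the number of boxes meeting $C$. These boxes lie in neighbourhoods shrinking to $C$, so $\varepsilon\nu(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $E$ be the projection onto the span of the vectors $1_R(\tau)\psi_l$, for all $R$ and all $l\le r$. Then $E\le P_s$, $E$ fixes $\psi_1,\dots,\psi_r$, and $\operatorname{rank}E\le r\nu(\varepsilon)$. Also $E$ commutes with every $1_R(\tau)$, and on the range of $1_R(\tau)$ the operator $T_j$ is within $\varepsilon^{a_j}/2$ of a scalar. Thus $[T_j,E]$ has norm at most $\varepsilon^{a_j}$ and rank at most $2r\nu(\varepsilon)$. By (4),
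$$|[T_j,E]|_{p_j}^-\le p_j\big(2r\,\varepsilon\nu(\varepsilon)\big)^{a_j}.$$
Take $E_r=E$, with $\varepsilon$ so small that $\Delta(E)\le1/r$. ∎

## 3. The scalar inequality

Let $\mathcal F$ be the set of nonnegative $C^1$ functions $f$ on $\mathbb R^n$ such that $f$ and all $\partial_jf$ belong to $L^1\cap L^\infty$. Such functions are Lipschitz and integrable, so they vanish at infinity. Define
$$N(f)=\max_j\|\partial_jf\|_{p_j,1},\qquad \kappa=\inf\{N(f):f\in\mathcal F,\ f(0)=1\}.$$
Thus $\kappa f(0)\le N(f)$ for all $f\in\mathcal F$. The infimum does not change if we also require $f\le1$: translate a maximum point to the origin and divide by the maximum.

For $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with all $\lambda_j>0$, a change of variables gives
$$\|\partial_j(f\circ\Lambda)\|_{p_j,1}=\lambda_j(\det\Lambda)^{-a_j}\|\partial_jf\|_{p_j,1}.\tag{5}$$
The dilation $\delta_t=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$ has determinant $t$. Hence $N(f\circ\delta_t)=N(f)$ for all $t>0$.

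**Lemma 3.** $0<\kappa<\infty$.

*Proof.* A bump function shows that $\kappa<\infty$. For $f\in\mathcal F$ and $x\ne0$,
$$f(0)=-\int_0^\infty\frac d{dt}f(\delta_tx)\,dt\le\sum_ja_j\int_0^\infty t^{a_j-1}|x_j|\,|(\partial_jf)(\delta_tx)|\,dt.\tag{6}$$
Average over $x\in(0,1)^n$. The box $\delta_t(0,1)^n$ has volume $t$, so the average of $|(\partial_jf)(\delta_tx)|$ is at most $K_{\partial_jf}(t)/t$. By (3),
$$f(0)\le\sum_j\frac{a_j}{1-a_j}\,\|\partial_jf\|_{p_j,1}.$$
Hence $\kappa>0$. ∎

## 4. Proof of Theorem A

By the spectral multiplicity theorem,
$$\mathcal H=\mathcal H_s\oplus\bigoplus_{l\ge1}L^2(\Omega_l),\qquad\Omega_l=\{m\ge l\},$$
where the sets $\Omega_l$ are bounded and $T_j$ acts on $L^2(\Omega_l)$ as multiplication by $x_j$. Put
$$M=\int m=\sum_l|\Omega_l|.$$
We prove (1). If $M=0$, then $k(\tau)=0$ by Lemmas 2 and 1(a). So assume $M>0$.

### Two contractions

Let $J$ be any set of indices such that $M_J=\sum_{l\in J}|\Omega_l|$ is positive and finite. Let $\Pi$ be the projection onto $\bigoplus_{l\in J}L^2(\Omega_l)$, and let $v_l$ be the constant function $1$ in the summand $L^2(\Omega_l)$. For $\xi\in\mathbb R^n$ write $\xi\cdot\tau=\sum_j\xi_jT_j$, and set
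$$h=\frac{2\pi}{M_J^{1/n}},\qquad D=\frac1{M_J}\sum_{l\in J}\langle\,\cdot\,,v_l\rangle v_l,\qquad D_\xi=e^{ih\xi\cdot\tau}De^{-ih\xi\cdot\tau}.$$
Each $D_\xi$ is positive and has trace $1$. The map $\xi\mapsto D_\xi$ is smooth in trace norm, with $\partial_jD_\xi=ih[T_j,D_\xi]$.

Let $\psi\in\mathcal H$ have components $\psi_l\in L^2(\Omega_l)$. Since $(2\pi/h)^n=M_J$, Plancherel's theorem gives
$$\int\langle D_\xi\psi,\psi\rangle\,d\xi=\frac1{M_J}\sum_{l\in J}\int\Big|\int_{\Omega_l}\psi_l(x)e^{-ih\xi\cdot x}dx\Big|^2d\xi=\|\Pi\psi\|^2.\tag{7}$$
Applying Cauchy–Schwarz first to the positive form $D_\xi$ and then to the integral, we get
$$\int|\langle D_\xi\psi,\eta\rangle|\,d\xi\le\|\psi\|\,\|\eta\|\qquad(\psi,\eta\in\mathcal H).\tag{8}$$

For a trace class operator $B$ and a function $g\in L^1\cap L^\infty$, define
$$(SB)(\xi)=\operatorname{Tr}(BD_\xi),\qquad Qg=\int g(\xi)D_\xi\,d\xi.$$
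Since $\|D_\xi\|_1=1$, we have $\|SB\|_\infty\le\|B\|_\infty$ and $\|Qg\|_1\le\|g\|_1$. Inequality (8) gives $\|Qg\|_\infty\le\|g\|_\infty$. Applied to each term of the singular value expansion of $B$, it also gives $\|SB\|_1\le\|B\|_1$. By $(*)$, both $S$ and $Q$ are contractive for every norm $\|\cdot\|_{p,1}$.

For trace class $A$ and $f\in\mathcal F$, we have
$$\partial_j(SA)=-ih\,S[T_j,A],\qquad Q(\partial_jf)=-ih\,[T_j,Qf].\tag{9}$$
The first identity is cyclicity of the trace. The second is integration by parts, which is valid because $f(\xi)D_\xi$ and its first derivatives are integrable in trace norm. Therefore
$$N(SA)\le h\max_j\|[T_j,A]\|_{p_j,1},\qquad h\,\Delta(Qf)\le N(f),\tag{10}$$
where the second inequality also uses (4).

### Lower bound

Suppose $k(\tau)<c<\infty$, and take $A_r$ from Lemma 1(b). The functions $f_r=SA_r$ are nonnegative, and they belong to $\mathcal F$ by (9) and the bounds on $S$. Moreover $f_r(0)=\operatorname{Tr}(A_rD)\to1$. By (10) and (4),
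$$\kappa f_r(0)\le N(f_r)\le h\Big(c+\max_jp_j\|[T_j,A_r]\|_\infty\Big)\longrightarrow hc.$$
Hence
$$k(\tau)\ge\frac\kappa h=\frac{\kappa}{2\pi}M_J^{1/n},$$
and this is trivially true if $k(\tau)=\infty$. Taking the supremum over $J$ gives "$\ge$" in (1). Since $\kappa>0$, this settles the case $M=\infty$.

### Upper bound

Let $M<\infty$, and let $J$ consist of all indices, so that $\Pi=I-P_s$. Take $f\in\mathcal F$ with $f\le1=f(0)$, and put $f_r=f\circ\delta_{1/r}$. Then $0\le f_r\le1$, $f_r\to1$ pointwise, and $N(f_r)=N(f)$.

By (7) we have $0\le Qf_r\le\Pi$, and by dominated convergence $Qf_r\to\Pi$ weakly. With $E_r$ from Lemma 2, the operators $A_r=Qf_r+E_r$ satisfy the hypotheses of Lemma 1(a). By (10),
$$k(\tau)\le\liminf_r\big(\Delta(Qf_r)+\Delta(E_r)\big)\le N(f)/h.$$
Taking the infimum over $f$ gives "$\le$" in (1).

This proves Theorem A with $\gamma=(\kappa/2\pi)^n$, which is positive and finite by Lemma 3. ∎

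## 5. The constant: proof of Theorem B

It remains to compute $\kappa$. We repeat the proof of Lemma 3 with a better shape than the cube, and then show that the result is sharp.

If $f\in\mathcal F$ and $f(0)=1$, none of the norms $\|\partial_jf\|_{p_j,1}$ is zero. By (5), a diagonal change of variables multiplies them by any prescribed positive factors with product $1$. Making them equal shows that
$$\kappa^n=\inf\Big\{\prod_j\|\partial_jf\|_{p_j,1}:f\in\mathcal F,\ f(0)=1\Big\}.\tag{11}$$

### Polar coordinates

Let $q_j=p_j/(p_j-1)$, so that $1/q_j=1-a_j$ and $a_jq_j=q_j-1$. Let
$$W=\Big\{x:\sum_j|x_j|^{q_j}\le1\Big\}.$$
Dirichlet's classical integral gives its volume:
$$V=\frac{2^n\prod_j\Gamma(1+1/q_j)}{\Gamma(1+\sum_j1/q_j)}=\frac{2^n}{(n-1)!}\prod_j\Gamma(2-a_j).\tag{12}$$

Every $x\ne0$ is uniquely of the form $\delta_t\omega$ with $t>0$ and $\omega\in\partial W$. Write $t=\rho(x)$. Thus $\rho$ is determined by
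$$\sum_j|x_j|^{q_j}\rho(x)^{1-q_j}=1,\tag{13}$$
and it is $C^1$ away from $0$ by the implicit function theorem.

For a Borel set $E\subset\partial W$, let $\sigma(E)$ be the volume of $\{\delta_t\omega:0<t\le1,\ \omega\in E\}$. Then $\sigma(\partial W)=V$. Since $\det\delta_t=t$, we have $dx=dt\,d\sigma(\omega)$. Put
$$g_j(x)=\Big(\frac{|x_j|}{\rho(x)}\Big)^{q_j},\qquad c_j=\int_{\partial W}|\omega_j|^{q_j}\,d\sigma(\omega)>0.$$
Since $g_j(\delta_t\omega)=|\omega_j|^{q_j}/t$, the set $\{g_j>s\}$ has volume $c_j/s$. Consequently
$$g_j\le\frac1\rho,\qquad\mu_{g_j}(t)=\frac{c_j}t,\qquad\sum_jc_j=V.\tag{14}$$

### Lower bound for $\kappa$

Let $f\in\mathcal F$ with $f(0)=1$. Put $x=\omega$ in (6) and integrate with respect to $\sigma$. The Hardy–Littlewood inequality $\int|XY|\le\int\mu_X\mu_Y$ and (14) give
$$V\le\sum_ja_j\int g_j^{\,1-a_j}|\partial_jf|\,dx\le\sum_ja_jc_j^{1-a_j}\|\partial_jf\|_{p_j,1}.$$
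Apply this to $f\circ\Lambda$, choosing $\Lambda$ diagonal with $\det\Lambda=1$ so that the $n$ terms on the right are equal. We obtain
$$(V/n)^n\le\prod_ja_jc_j^{1-a_j}\|\partial_jf\|_{p_j,1}.$$
By (11),
$$\kappa^n\ge\frac{(V/n)^n}{c_1\cdots c_n}\prod_jp_jc_j^{a_j}.\tag{15}$$

### Upper bound for $\kappa$

For $x\ne0$ define $u(x)=F(x,\rho(x))$, where
$$F(x,t)=\log t+\sum_j\frac{|x_j|^{q_j}\,t^{1-q_j}}{q_j-1}.$$
Equation (13) says exactly that $\partial_tF(x,t)=0$ at $t=\rho(x)$. The chain rule therefore gives
$$|\partial_ju|=p_j\big(|x_j|/\rho\big)^{q_j-1}=p_j\,g_j^{a_j}.$$
Equation (13) also gives $\log\rho\le u\le\log\rho+b$, where $b=\max_j(q_j-1)^{-1}$.

Given $L>0$, choose a $C^1$ function $\chi:\mathbb R\to[0,1]$ with $|\chi'|\le1/L$ that equals $1$ on $(-\infty,b]$ and $0$ on $[b+L+1,\infty)$. Put $f=\chi\circ u$ and $f(0)=1$. Then $f=1$ on $W$, and $f=0$ where $\rho\ge e^{b+L+1}$. So $f\in\mathcal F$, and its support has volume at most $Ve^{b+L+1}$.

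Since $g_j\le1$ outside $W$, we have $|\partial_jf|\le(p_j/L)\min(1,g_j)^{a_j}$. By (14),
$$\|\partial_jf\|_{p_j,1}\le\frac{p_j}L\int_0^{Ve^{b+L+1}}\min\Big(1,\frac{c_j}t\Big)^{a_j}t^{a_j-1}\,dt=p_jc_j^{a_j}\,\frac{p_j+\log(V/c_j)+b+L+1}{L}.$$
Letting $L\to\infty$ and using (11), we get
$$\kappa^n\le\prod_jp_jc_j^{a_j}.\tag{16}$$

### Conclusion

Together, (15) and (16) give $c_1\cdots c_n\ge(V/n)^n$. Since $\sum_jc_j=V$, the equality case of the arithmetic–geometric mean inequality forces $c_j=V/n$ for every $j$. The two bounds then coincide, and
$$\kappa^n=\frac Vn\prod_jp_j .$$
Substituting (12) into $\gamma=(\kappa/2\pi)^n$ proves Theorem B. ∎
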